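\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gc}{\gamma_{\mathrm{crit}}}
\newcommand{\gp}{\gamma_{\mathrm{perc}}}
\newcommand{\gd}{\gamma_{\mathrm{diff}}}

\begin{document}
\title{\bfseries Walking Through Hyperbolic Space:\\ Exact Percolation Thresholds for $\lambda$-Geodesic Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
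\maketitle

\begin{abstract}\noindent
A Poisson process of $\lambda$-geodesic hyperplanes of intensity $\gamma$, where $0\le\lambda\le1$, cuts out a cell around a fixed point of hyperbolic space. The visible part of this cell is known to have a critical intensity and a mean volume that do not depend on $\lambda$. We study the cell itself and solve the planar model exactly: the cell is unbounded with positive probability if and only if $\gamma<\pi\sqrt{1+\lambda^2}$, and above this value its mean area is $2\pi^3/(\gamma^2-\pi^2(1+\lambda^2))$. This also gives the exact connectivity threshold of Poisson cylinders of any radius in the hyperbolic plane. In every dimension we show that percolation outlasts visibility when $\lambda>0$, and we determine the percolation threshold to second order in $\lambda$. The proofs rest on an exact count of the rays that bend around the hyperplanes.
\end{abstract}

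\section{Introduction}

The zero cell of a stationary and isotropic Poisson hyperplane tessellation of Euclidean space is almost surely bounded. In the hyperbolic space $\HH^d$ of curvature $-1$ it can reach infinity, so that the tessellation becomes a model of continuum percolation. The critical intensity of this model is known explicitly. The reason is convexity: a point belongs to the zero cell precisely if one particular geodesic segment is not hit.

Totally geodesic hyperplanes are the first members of the family of \emph{$\lambda$-geodesic hyperplanes} \cite{Solanes}, the complete totally umbilical hypersurfaces of normal curvature $\lambda\in[0,1]$. For $0<\lambda<1$ these are equidistant hypersurfaces, and for $\lambda=1$ they are horospheres. Fix an origin $o\in\HH^d$. Following Kabluchko, Mattutat and Th\"ale \cite{KMT}, we consider a Poisson process of those $\lambda$-geodesic hyperplanes that do not have $o$ on their convex side. Its intensity measure is $\gamma>0$ times the invariant measure \eqref{eq:nu} below. The \emph{zero cell} $C_{\gamma,\lambda,d}$ is the connected component of $o$ in the complement of the union of these hyperplanes, and
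\[
\gp(\lambda,d):=\sup\{\gamma>0:\ \PP(C_{\gamma,\lambda,d}\text{ is unbounded})>0\}
\]
is the \emph{percolation threshold}.

For $\lambda=0$ it is known that $\gp(0,d)$ equals
\begin{equation}\label{eq:gcrit}
\gc:=\sqrt{\pi}\,(d-1)^2\,\frac{\Gamma(\frac{d-1}{2})}{\Gamma(\frac d2)},
\end{equation}
which is $\pi$ in the plane, and that the critical cell is bounded. We refer to \cite{PorretBlanc,BJST} for $d=2$ and to \cite{GKT,BGR} for general $d$. The mean volume was computed in \cite{SantaloYanez} for $d=2$ and in \cite{BHT} in general, and further mean values can be found in \cite{GuKT}. For $\lambda>0$, the paper \cite{KMT} treats the \emph{visibility region}, which consists of the points that can be joined to $o$ by an unobstructed geodesic segment. Its main result says that this region has critical intensity $\gc$ for every $\lambda$, and that its mean volume does not depend on $\lambda$ either.

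When $\lambda>0$, however, the cell is not convex and is in general larger than the visibility region. A path to infinity may wind around the hyperplanes in an arbitrary way, as in other continuum percolation models, for which an explicit threshold is rarely available. Our main result is that the planar model can nevertheless be solved for every $\lambda$, and that the answer depends on $\lambda$.

\begin{theorem}\label{thm:plane}
Let $0\le\lambda\le1$ and $\gamma>0$.
\begin{itemize}
\item[(a)] The cell $C_{\gamma,\lambda,2}$ is unbounded with positive probability if and only if $\gamma<\pi\sqrt{1+\lambda^2}$. In particular, it is almost surely bounded at the threshold.
\item[(b)] If $\gamma>\pi\sqrt{1+\lambda^2}$, then
\[
\E\vol(C_{\gamma,\lambda,2})=\frac{2\pi^3}{\gamma^2-\pi^2(1+\lambda^2)}.
\]
For all other $\gamma$ the mean area is infinite.
\end{itemize}
\end{theorem}

Thus for $\pi\le\gamma<\pi\sqrt{1+\lambda^2}$ one cannot see to infinity, but with positive probability one can walk there. The case $\lambda=0$ is contained in the works quoted above, and all proofs below assume $\lambda>0$.

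Broman and Tykesson \cite{BT} proved that the union of Poisson cylinders in hyperbolic space undergoes a phase transition between being disconnected and being connected. To our knowledge the critical value has not been identified in any dimension. Theorem \ref{thm:plane} provides it in the plane.

\begin{coro}\label{cor:cyl}
Take an isometry-invariant Poisson process of lines in $\HH^2$ such that on average $\beta$ lines cross a segment of unit length. For $r>0$ let $U$ be the union of their closed $r$-neighbourhoods, and put
\[
\beta_c(r):=\frac{\sqrt{\cosh 2r}}{\cosh^2 r}.
\]
If $\beta\ge\beta_c(r)$, then almost surely $U$ is connected and all components of $\HH^2\setminus U$ are bounded. If $\beta<\beta_c(r)$, then almost surely $U$ is disconnected and $\HH^2\setminus U$ has an unbounded component.
\end{coro}

Our method works in all dimensions. A \emph{diffracted ray} starts at $o$ and alternates between geodesic segments of $\HH^d$ and geodesic arcs of hyperplanes of the process, joined tangentially, without ever crossing a hyperplane; see Section \ref{sec:rays}. The endpoints of such rays form the \emph{diffraction region} $D_{\gamma,\lambda,d}$. Up to a null set it is contained in the cell, and for $d=2$ it is the whole cell.

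\begin{theorem}\label{thm:general}
Let $d\ge2$ and $0<\lambda\le1$.
\begin{itemize}
\item[(a)] There is a number $\gd(\lambda,d)$, given by the largest root of an explicit polynomial, such that $\E\vol(D_{\gamma,\lambda,d})$ is finite if and only if $\gamma>\gd(\lambda,d)$. In this range the mean volume is the rational function \eqref{eq:meanvol} of $\gamma$ and $\lambda$. In particular,
\[
\gd(\lambda,2)=\pi\sqrt{1+\lambda^2},\qquad \gd(\lambda,3)=6+2\sqrt{1+8\lambda^2}.
\]
\item[(b)] We have
\[
\sqrt{1+\lambda^2}\,\gc\le\gd(\lambda,d)\le\gp(\lambda,d)\le(1-\lambda^2)^{-\frac{d-1}{2}}\,\gc,
\]
the last bound being void for $\lambda=1$. Moreover,
\[
\gp(\lambda,d)=\gc\Big(1+\frac{d-1}{2}\,\lambda^2+O(\lambda^4)\Big),\qquad\lambda\downarrow0.
\]
\end{itemize}
\end{theorem}

The proofs combine three facts. First, a curve of curvature at most $\lambda$ is hit by a set of hyperplanes whose measure is proportional to its length. For geodesic segments this is the key identity of \cite{KMT}. Secondly, no point is reached by two diffracted rays, so volumes can be computed by counting rays. Thirdly, the expected curvature integrals of the wave front formed by the rays satisfy a closed system of linear differential equations. In the plane this system has three equations, and the threshold can be read off from a cubic polynomial.

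Rays that creep along an obstacle come from Keller's geometrical theory of diffraction \cite{Keller}. Our uniqueness lemma is in the spirit of the curvature bounds for manifolds with boundary of Alexander, Berg and Bishop \cite{ABB}, although we prove it directly. The passage from first moments to percolation uses an embedded branching process and an extinction argument, both of a familiar type. The latter follows the pattern of \cite[Section 3]{BJST}.

Section \ref{sec:background} fixes the notation. Section \ref{sec:curves} contains the geometry of diffracted rays. In Section \ref{sec:volume} we count these rays and prove Theorems \ref{thm:plane}(b) and \ref{thm:general}(a). The remaining statements are proved in Section \ref{sec:perc}.

\section{Background material}\label{sec:background}

\subsection{The hyperboloid model}

Throughout, $n:=d-1$ and $0<\lambda\le1$. Let $\langle x,y\rangle=-x_0y_0+x_1y_1+\dots+x_dy_d$ and $\HH^d=\{x\in\R^{d+1}:\langle x,x\rangle=-1,\ x_0>0\}$. Then $\cosh\dist(x,y)=-\langle x,y\rangle$. A unit-speed curve satisfies $\xi''=\xi+k$, where $k\in T_\xi\HH^d$ is its curvature vector. We write $B(x,r)$ for closed balls, $\sigma$ for the uniform probability measure on the unit sphere of a tangent space, and $\omega_d$ for the surface area of $\mathbb S^{d-1}$. For a unit vector $e$,
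\begin{equation}\label{eq:kappa}
\kappa_d:=\int\max\{\langle m,e\rangle,0\}\,\sigma(\dint m)=\frac{\Gamma(\frac d2)}{2\sqrt\pi\,\Gamma(\frac{d+1}{2})},
\end{equation}
and under $\sigma$ the variable $\langle m,e\rangle$ has density $n\kappa_d$ at zero. It is convenient to use the parameter
\[
a:=\gamma\kappa_d=n\gamma/\gc .
\]
Thus $a=\gamma/\pi$ for $d=2$ and $a=\gamma/4$ for $d=3$.

\subsection{$\lambda$-geodesic hyperplanes and obstacles}

For $p\in\HH^d$ and a unit vector $m\in T_p\HH^d$ put $v=m+\lambda p$, so that $\langle v,v\rangle=1-\lambda^2$, and let
\begin{equation}\label{eq:obstacle}
K(p,m):=\{x\in\HH^d:\ \langle x,v\rangle+\lambda\ge0\}.
\end{equation}
This is the closed convex side of the $\lambda$-geodesic hyperplane through $p$ with inner normal $m$. We call such a set an \emph{obstacle}. The inner unit normal of $K$ at $x\in\partial K$ is $m_K(x)=v-\lambda x$, and $\nabla_Ym_K=-\lambda Y$ for $Y$ tangent to $\partial K$. Hence $\partial K$ has constant curvature $-(1-\lambda^2)$, and its geodesics have curvature vector $\lambda m_K$ in $\HH^d$. The geodesics normal to $\partial K$ fill $\HH^d$, and arc length along them is the signed distance to $\partial K$.

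Every obstacle can be written uniquely as $K_{s,u}=K(g(s),g'(s))$, where $g(s)=\exp_o(su)$, $s\in\R$, and $u$ is a unit vector at $o$. We have $o\notin K_{s,u}$ if and only if $s>0$. The measure
\begin{equation}\label{eq:nu}
\nu(\dint K_{s,u})=(\cosh s+\lambda\sinh s)^{n}\,\dint s\,\sigma(\dint u)
\end{equation}
is invariant under isometries \cite{Solanes}, and its normalization is that of \cite{KMT}. If we identify a pair $(K,x)$, $x\in\partial K$, with the unit tangent vector $(x,m_K(x))$, then
\begin{equation}\label{eq:flag}
\nu(\dint K)\,\mathcal H^{n}|_{\partial K}(\dint x)=\vol(\dint x)\,\sigma(\dint m).
\end{equation}
Indeed, both sides are invariant measures on the unit tangent bundle, and by \eqref{eq:nu} they give asymptotically the same mass to $\{x\in B(o,\varepsilon)\}$ as $\varepsilon\downarrow0$.

\subsection{The Poisson process and its zero cell}

Let $\eta$ be a Poisson process on $\{K:o\notin K\}$ with intensity measure $\gamma\nu$. Only finitely many of its obstacles meet a given compact set. We use the multivariate Mecke formula \cite[Theorem 4.4]{LP} and the Harris--FKG inequality \cite[Theorem 20.4]{LP}. The latter states that decreasing events are positively correlated.

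Almost surely the obstacles are in \emph{general position}, meaning that the normals of the boundaries through any point are linearly independent. This follows by induction from the Mecke formula, because the obstacles tangent to a fixed submanifold are parametrized by its unit normal bundle, which has dimension $d-1$, and so form a $\nu$-null set. Consequently
\[
V:=\HH^d\setminus\bigcup_{K\in\eta}\operatorname{int}K
\]
is a manifold with corners, and the component of $o$ in $V$ is the closure of the zero cell $C=C_{\gamma,\lambda,d}$.

\section{Curves that bend around the hyperplanes}\label{sec:curves}

\subsection{Measure of the hyperplanes hitting a curve}

A curve is \emph{admissible} if it has unit speed, is $C^1$ and piecewise $C^2$, and satisfies $|k|\le\lambda$. For $x,y\in\HH^d$ at distance $r$ define the \emph{lens} $L(x,y):=B(x,r)\cap B(y,r)$.

\begin{lemma}\label{lem:admissible}
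Let $\xi$ be an admissible curve.
\begin{itemize}
\item[(a)] For every obstacle $K$, the set $\{t:\xi(t)\in K\}$ is an interval, possibly empty.
\item[(b)] At interior times, the distance of $\xi(t)$ from the initial point has positive derivative and its distance from the terminal point has negative derivative. In particular, $\xi$ lies in the lens of its endpoints.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $f=\langle\xi,v\rangle+\lambda$, with $v$ as in \eqref{eq:obstacle}. The projection of $v$ to $T_\xi\HH^d$ has squared length $1-\lambda^2+(f-\lambda)^2=1-2\lambda f+f^2$. Where $f\le0$ this is at most $(1-f)^2$, and hence
\[
f''=f-\lambda+\langle k,v\rangle\le f-\lambda+\lambda(1-f)=(1-\lambda)f\le0 .
\]
So $f$ is concave on every interval on which it is negative. Such an interval cannot have zeros of $f$ at both ends.

(b) For $y\in\HH^d$ let $u=-\langle\xi,y\rangle=\cosh\dist(\xi,y)$. Then
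\[
u''=u-\langle k,y\rangle\ge\cosh\dist(\xi,y)-\lambda\sinh\dist(\xi,y)>0.
\]
If $y$ is an endpoint of $\xi$, then $u'$ vanishes at that endpoint. The claim follows.
\end{proof}

\begin{prop}\label{prop:crofton}
If $\xi$ is an admissible curve of length $t$ starting at $o$, then
\[
\nu(\{K:o\notin K,\ K\cap\xi\ne\varnothing\})=\kappa_d\,t\qquad\text{and}\qquad\PP(\xi\subset V)=e^{-at}.
\]
\end{prop}

\begin{proof}
Consider the $C^1$ map $(t',m)\mapsto K(\xi(t'),m)$, where $0\le t'\le t$ and $m$ is a unit vector at $\xi(t')$. To find its Jacobian at time $t_0$, centre the coordinates $(s,u)$ at $\xi(t_0)$. For $t'=t_0$ we have $s=0$, $u=m$ and $\partial s/\partial t'=\langle m,\xi'(t_0)\rangle$. So the Jacobian with respect to $\dint t'\,\sigma(\dint m)$ and $\nu$ is $|\langle m,\xi'\rangle|$.

By the area formula, almost every $\partial K$ is transversal to $\xi$ and misses its endpoints. By the area formula and \eqref{eq:kappa}, the number of times $\xi$ enters $K$ has $\nu$-integral $\kappa_dt$. For such $K$, Lemma \ref{lem:admissible}(a) shows that this number is one if $K$ meets $\xi$ and $o\notin K$, and zero otherwise. Both assertions follow.
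\end{proof}

\subsection{Diffracted rays}\label{sec:rays}

A \emph{free trajectory} of length $t$ with $k\ge0$ contacts consists of a unit-speed $C^1$ curve $\xi:[0,t]\to\HH^d$ with $\xi(0)=o$, times
\[
0<s_1<t_1<\dots<s_k<t_k<t,
\]
and obstacles $K_1,\dots,K_k$. We require that $\xi$ is a geodesic of the hypersurface $\partial K_i$ on $[s_i,t_i]$, and a geodesic of $\HH^d$ on the remaining intervals. A \emph{creeping trajectory} is defined in the same way, but with $k\ge1$ and $t_k=t$.

Trajectories are admissible, and since $\lambda>0$ the curve determines the times and the obstacles. Along a geodesic of $\HH^d$ tangent to $\partial K_i$, the function $f$ from the proof of Lemma \ref{lem:admissible} equals $\lambda(1-\cosh\tau)$ at distance $\tau$ from the point of tangency, and so is negative for $\tau>0$. Lemma \ref{lem:admissible}(a) therefore gives
\begin{equation}\label{eq:own}
\xi(t')\in K_i\quad\Longleftrightarrow\quad t'\in[s_i,t_i].
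\end{equation}
In particular, the $K_i$ are distinct and do not contain $o$, and $\xi$ avoids their interiors.

A \emph{diffracted ray}, or simply a \emph{ray}, is a free trajectory with $K_1,\dots,K_k\in\eta$ and $\xi\subset V$. The set of endpoints of rays is the diffraction region $D=D_{\gamma,\lambda,d}$. Clearly $D\subset\overline C$.

\begin{lemma}\label{lem:unique}
In every dimension, two rays with the same endpoint coincide.
\end{lemma}

\begin{proof}
Let $\xi:[0,\ell]\to V$ and $\zeta:[0,\ell']\to V$ be such rays, and put $u(s,t)=-\langle\xi(s),\zeta(t)\rangle\ge1$. On a free piece of $\xi$ we have $u_{ss}=u$. On a creeping piece with normal $m$ we have $u_{ss}=u-\lambda\langle m,\zeta\rangle$. Since $\zeta(t)$ is not in the interior of $K(\xi(s),m)$, \eqref{eq:obstacle} gives $\langle m,\zeta\rangle\le\lambda(u-1)$. The same reasoning applies to $\zeta$. Hence
\begin{equation}\label{eq:uss}
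u_{ss}\ge1\qquad\text{and}\qquad u_{tt}\ge1
\end{equation}
away from the junctions.

It follows that $G(t):=\min_su(s,t)$ is attained at a unique point $s(t)$, which depends continuously on $t$. So $G$ is $C^1$ with $G'(t)=u_t(s(t),t)$. Also $G(0)=G(\ell')=1$.

Suppose that $\max G>1$. Every maximizer $t_0$ of $G$ is interior and has $G'(t_0)=0$, so that $s(t_0)\notin\{0,\ell\}$ by Lemma \ref{lem:admissible}(b) applied to $\zeta$. For small $\varepsilon>0$, the function $G(t)+\varepsilon t^2$ therefore has an interior maximizer $t$ for which $s=s(t)$ is interior as well. There $u_s=0$, which means that $\xi'(s)$ is a unit vector in $T_{\zeta(t)}\HH^d$. Consequently $|u_{st}|=|\langle\xi'(s),\zeta'(t)\rangle|\le1$ at this point.

Let $t'\to t$ and $s'=s(t')$. As $u_{st}$ is continuous, \eqref{eq:uss} yields
\begin{align*}
G(t')&=u(s',t)+u(s,t')-u(s,t)+\int_s^{s'}\!\!\int_t^{t'}u_{st}\\
&\ge G(t)+G'(t)(t'-t)+\tfrac12(s'-s)^2+\tfrac12(t'-t)^2-(1+o(1))\,|s'-s|\,|t'-t|\\
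&\ge G(t)+G'(t)(t'-t)-o\big((t'-t)^2\big).
\end{align*}
On the other hand, maximality gives $G(t')\le G(t)+G'(t)(t'-t)-\varepsilon(t'-t)^2$, a contradiction. Thus $G\equiv1$, that is, $\zeta$ is contained in $\xi$. The distance from $o$ increases strictly along both curves, so $\zeta=\xi$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $d=2$. For any locally finite family of obstacles in general position that do not contain $o$, every point $x\ne o$ of the zero cell is the endpoint of a ray.
\end{lemma}

\begin{proof}
Let $\xi$ be a shortest path from $o$ to $x$ in $V$. Near each of its points $p$, the set $V$ is mapped onto a plane, a half-plane or a wedge of angle less than $\pi$ by a chart whose differential at $p$ is an isometry.

The path does not pass through the apex of a wedge. Otherwise its two points at path distance $\varepsilon$ from the apex could be joined by a chord of length at most $(2-c)\varepsilon$, for some $c>0$ and all small $\varepsilon$.

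Away from the obstacles $\xi$ is a geodesic. Near a point lying on a single boundary $\partial K$, it cannot leave $\partial K$ and return, since a geodesic chord of $\partial K$ runs through the interior of $K$. By compactness, $\xi$ consists of finitely many geodesic segments and boundary arcs. They meet tangentially, because a corner could be cut in the chart. So $\xi$ is a ray, where isolated points of tangency are regarded as belonging to the free pieces.
\end{proof}

\section{Expected volume of the diffraction region}\label{sec:volume}

\subsection{Jacobians along a trajectory}

A trajectory is determined by $u=\xi'(0)$, by its times, and by the normals $m_i=m_{K_i}(\xi(s_i))$, which are arbitrary unit vectors orthogonal to $\xi'(s_i)$. Let $\sigma'$ be the uniform probability measure on the sphere of such vectors, which has two points if $d=2$. On the manifold of free trajectories with $k$ contacts we use the reference measure
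\begin{equation}\label{eq:reference}
\sigma(\dint u)\prod_{i=1}^k\big(\dint s_i\,\sigma'(\dint m_i)\,\dint t_i\big)\,\dint t .
\end{equation}
For creeping trajectories we use the same measure without the factor $\dint t_k$.

Consider the evaluation map $\xi\mapsto(K_1,\dots,K_k,\xi(t))$. Its target carries the measure $(\gamma\nu)^k\otimes\vol$ in the free case. In the creeping case the last coordinate lies in $\partial K_k$, and $\vol$ is replaced by $\mathcal H^n|_{\partial K_k}$. The next lemma shows that this map is a local diffeomorphism. We denote its Jacobian by $w=w(\xi)$.

With the obstacles held fixed, the length $t$ is then locally a smooth function $T$ of the endpoint, on $\HH^d$ or on $\partial K_k$, respectively. Let $S=S(\xi)$ be the Hessian of $T$ on this space, restricted to the orthogonal complement of $\xi'(t)$. It acts on a space of dimension $n$ in the free case and $n-1$ in the creeping case. Determinants in dimension zero equal one.

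\begin{lemma}\label{lem:rules}
The evaluation maps are local diffeomorphisms, $\nabla T=\xi'(t)$, and $S$ is positive semidefinite. Up to parallel transport, $w$ and $S$ obey the following rules.
\begin{itemize}
\item[(i)] If $k=0$, then $w=\omega_d\sinh^nt$ and $S=(\coth t)I$.
\item[(ii)] Prolonging the last piece by a length $\tau$ transforms $(w,S)$ into
\[
\big(w\det(\mathsf cI+\mathsf sS),\ (\mu^2\mathsf sI+\mathsf cS)(\mathsf cI+\mathsf sS)^{-1}\big).
\]
Here $\mathsf c=\cosh\mu\tau$ and $\mathsf s=\mu^{-1}\sinh\mu\tau$, with $\mathsf s=\tau$ if $\mu=0$. We take $\mu=1$ on a free piece and $\mu=\sqrt{1-\lambda^2}$ on a creeping piece.
\item[(iii)] Appending to a free trajectory a creeping piece with normal $m$ transforms $(w,S)$, as the length of this piece tends to zero, into $(n\lambda a\,w,\,S_m)$. Here $S_m$ is the compression of $S$ to $m^\perp$.
\item[(iv)] Appending to a creeping trajectory a free piece of length $\tau$ transforms $(w,S)$ into
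\[
\big(\lambda\mathsf s\,w\det(\mathsf cI+\mathsf sS),\ (\mathsf sI+\mathsf cS)(\mathsf cI+\mathsf sS)^{-1}\oplus\coth\tau\big),
\]
where $\mathsf c=\cosh\tau$ and $\mathsf s=\sinh\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on the number of pieces. Rule (i) is the formula for polar coordinates. The earlier obstacles are coordinates of the evaluation map, so we may hold them fixed in each further step. In a family of unit-speed geodesics of length $\tau$, with initial data $(y,e)$ and terminal data $(x,\tilde e)$, the first variation formula gives
\[
\langle\dint x,\tilde e\rangle=\langle\dint y,e\rangle+\dint\tau .
\]
This shows at each step that $\nabla T$ is the terminal velocity. We denote this unit vector field by $e$. Note that the Hessian of $T$ annihilates $e$. All four rules preserve $S\ge0$.

(ii) The map $y\mapsto\exp_y(\tau e(y))$ acts in a space of curvature $-\mu^2$. Its differential preserves $e$. It sends $Y\perp e$ to the value $(\mathsf cI+\mathsf sS)Y$ of the Jacobi field $J$ with $J(0)=Y$ and $J'(0)=SY$. It is invertible because $S\ge0$. The new Hessian maps $J(\tau)$ to $J'(\tau)$, which proves the rule.

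(iii) Let $T$ and $e$ belong to the free trajectory. On the space of pairs $(K,x)$ with $x\in\partial K$, identified with pairs $(x,m)$, put $g=\langle m,e(x)\rangle$. A contact begins on the hypersurface $\Sigma=\{g=0\}$. Given $(K,x)\in\Sigma$, let $x_\tau$ move along the geodesic of $\partial K$ with initial velocity $e(x)$. At $\tau=0$,
\[
\frac{\dint}{\dint\tau}\,g(K,x_\tau)=\langle\nabla_em_K,e\rangle+\langle m,\nabla_ee\rangle=-\lambda .
\]
Hence $(x,m,\tau)\mapsto(K,x_\tau)$ is a local diffeomorphism at $\tau=0$. By \eqref{eq:flag}, the measure $\gamma\nu(\dint K)\,\mathcal H^n(\dint x)$ equals $\gamma n\kappa_d\,\vol(\dint x)\,\sigma'(\dint m)\,\dint g$ at the points of $\Sigma$. So $w$ acquires the factor $\gamma n\kappa_d\lambda=n\lambda a$.

Now fix $K$. The set $\Sigma_K=\{x\in\partial K:g=0\}$ is locally a hypersurface of $\partial K$ transversal to $e$. The new length function $\widetilde T(x_\tau)=T(x)+\tau$ is smooth across it, and $\nabla\widetilde T=\nabla T$ along $\Sigma_K$. Differentiating along $\Sigma_K$ shows that the Hessian of $\widetilde T$ and the compression of the Hessian of $T$ to $T_x\partial K$ agree on $T_x\Sigma_K$. Both annihilate $e$, so they are equal. Creeping pieces of arbitrary length are now covered by (ii).

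(iv) Consider $(y,\tau)\mapsto\exp_y(\tau e(y))$, where $y\in\partial K_k$ and the exponential map is that of $\HH^d$. A variation $Y\in T_y\partial K_k$ with $Y\perp e$ gives the Jacobi field with initial derivative $SY+\lambda\langle Y,e\rangle m=SY$, that is, $(\mathsf cI+\mathsf sS)Y$. The variation $Y=e$ gives initial derivative $\lambda m$, and so the field $e+\lambda\mathsf s\,m$. Varying $\tau$ gives $e$. The Jacobian is thus $\lambda\mathsf s\det(\mathsf cI+\mathsf sS)>0$, and the Hessian is obtained as in (ii).
\end{proof}

\subsection{A linear system for the wave front}

Let $A=A(a)$ be the non-negative $(2n+1)\times(2n+1)$ matrix of the linear system
\begin{equation}\label{eq:system}
\begin{aligned}
X_j'&=(n-j)X_{j+1}+jX_{j-1}+\frac{\lambda j}{n}\,Y_{j-1},&&0\le j\le n,\\
Y_j'&=(n-1-j)Y_{j+1}+j(1-\lambda^2)Y_{j-1}+n\lambda a\,X_j,&&0\le j\le n-1.
\end{aligned}
\end{equation}
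Terms whose index is out of range have coefficient zero. Write $D_t$ for the set of endpoints of rays of length at most $t$.

\begin{prop}\label{prop:front}
Let $(X,Y)$ solve \eqref{eq:system} with $X_n(0)=\omega_d$ and all other initial values zero. Then
\[
\E\vol(D_t)=\int_0^te^{-as}X_0(s)\,\dint s,\qquad t\ge0.
\]
\end{prop}

\begin{proof}
For a trajectory whose operator $S$ acts in dimension $q$, define $p_0,\dots,p_q\ge0$ by
\[
w\det(I+zS)=\sum_{j=0}^q\binom qj p_jz^j .
\]
Thus $p_0=w$, and $p_j/w$ is the average of the principal $j\times j$ minors of $S$ in any orthonormal basis. We rewrite Lemma \ref{lem:rules} in terms of the $p_j$.

By (i), as $t\downarrow0$ we have $p_n\to\omega_d$ and $p_j\to0$ for $j<n$. By (ii), prolongation turns the polynomial into
\[
w\det\big((\mathsf c+z\mu^2\mathsf s)I+(\mathsf s+z\mathsf c)S\big)=\sum_{j=0}^q\binom qjp_j\,(\mathsf c+z\mu^2\mathsf s)^{q-j}(\mathsf s+z\mathsf c)^j .
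\]
Differentiation at $\tau=0$ shows that, along every piece,
\[
p_j'=(q-j)p_{j+1}+j\mu^2p_{j-1}.
\]
In a uniformly random orthonormal basis, all principal $j\times j$ minors of $S$ have the same mean. By (iii), the initial value of $p_j$ on a creeping piece, averaged over $m$, is therefore $n\lambda a$ times its last value on the preceding free piece. Finally, letting $\tau\downarrow0$ in (iv) multiplies the polynomial by $\lambda z$. So the initial value of $p_j$ on a free piece is $\lambda j/n$ times the last value of $p_{j-1}$ on the preceding creeping piece.

Write $A=A_0+A_1$, where $A_1$ collects the terms of \eqref{eq:system} that couple $X$ and $Y$. We have shown that $A_0$ governs the evolution along the pieces and $A_1$ the averaged transitions between them. Fix the length $t$ and the number $l$ of transitions, and integrate the vector $(p_j)$ over the other variables in \eqref{eq:reference}. The result is
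\[
\int_{0<r_1<\dots<r_l<t}e^{(t-r_l)A_0}A_1\cdots A_1e^{(r_2-r_1)A_0}A_1e^{r_1A_0}\,(X,Y)(0)\;\dint r_1\cdots\dint r_l .
\]
These terms sum over $l\ge0$ to $e^{tA}(X,Y)(0)$. In particular, $X_0(t)$ is the integral of $w$ over all free trajectories of length $t$.

By Lemma \ref{lem:unique}, $\vol(D_t)$ is the integral over $x\in\HH^d$ of the number of rays of length at most $t$ that end at $x$. Sort these rays by their tuples of obstacles and apply the Mecke formula. By \eqref{eq:own}, a trajectory is not obstructed by its own obstacles, and these are distinct and do not contain $o$. By Proposition \ref{prop:crofton}, the rest of the process leaves a trajectory of length $s$ unobstructed with probability $e^{-as}$. The area formula for the evaluation map now expresses $\E\vol(D_t)$ as the integral of $e^{-as}w$ over all free trajectories of length $s\le t$. This is the assertion.
\end{proof}

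\subsection{Evaluation of the mean volume}

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
The matrix $A(a)$ is non-negative and irreducible. If $\varrho(a)$ denotes its Perron eigenvalue, then
\begin{equation}\label{eq:growth}
X_0(t)\sim c\,e^{\varrho(a)t},\qquad t\to\infty,
\end{equation}
for some $c>0$. The entries of $A(a)/a$ are non-increasing in $a$, and some are strictly decreasing. As $a\to\infty$, this matrix tends to a nilpotent one. Hence $\varrho(a)/a$ decreases continuously and strictly from $\infty$ to $0$.

So there is a unique $a_*>0$ with $\varrho(a_*)=a_*$. It is the largest real root of the polynomial $\det(aI-A(a))$, because $a>\varrho(a)$ for $a>a_*$. We define $\gd(\lambda,d):=a_*/\kappa_d$. By Proposition \ref{prop:front} and \eqref{eq:growth}, the mean volume of $D$ is finite if and only if $a>a_*$. In that case
\begin{equation}\label{eq:meanvol}
\E\vol(D_{\gamma,\lambda,d})=\omega_d\,\big[(aI-A(a))^{-1}\big]_{X_0,X_n},\qquad a=\gamma\kappa_d .
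\end{equation}

For $d=2$ the system reads
\[
X_0'=X_1,\qquad X_1'=X_0+\lambda Y_0,\qquad Y_0'=\lambda aX_0 .
\]
Its characteristic polynomial is $z^3-z-a\lambda^2$, and for $z>\varrho(a)$,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-zt}X_0(t)\,\dint t=\frac{2\pi z}{z^3-z-a\lambda^2}.
\end{equation}
Setting $z=a$ in the characteristic polynomial gives $a_*=\sqrt{1+\lambda^2}$.

For $d=3$, eliminating $Y_0$ and $Y_1$ gives
\[
\det(aI-A(a))=a\big((a^2+2-2\lambda^2)^2-9a^2\big).
\]
The largest root is $a_*=\frac12\big(3+\sqrt{1+8\lambda^2}\big)$. It remains to recall that $\kappa_2=1/\pi$ and $\kappa_3=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}(b)]
By Lemma \ref{lem:plane}, the sets $C$ and $D$ have the same area. For $a>\sqrt{1+\lambda^2}$, formula \eqref{eq:laplace} with $z=a=\gamma/\pi$ gives the mean $2\pi/(a^2-1-\lambda^2)$. Otherwise the mean is infinite by Theorem \ref{thm:general}(a).
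\end{proof}

\section{Percolation of the zero cell}\label{sec:perc}

For a point $x$ at distance $r$ from $o$, let $\tau_\gamma(r)$ be the probability that $o$ and $x$ lie in the same component of $V\cap L(o,x)$. This event is decreasing. It depends only on the obstacles that meet $B(o,r)$, which form a set of finite measure, so $\tau_\gamma(r)$ is continuous in $\gamma$. By Lemmas \ref{lem:admissible}(b) and \ref{lem:plane},
\begin{equation}\label{eq:tau}
\PP(x\in D)\le\tau_\gamma(r)\quad\text{for all }d,\qquad\qquad\PP(x\in C)=\tau_\gamma(r)\quad\text{for }d=2 .
\end{equation}

\subsection{A criterion for percolation}

\begin{prop}\label{prop:survival}
There are constants $c_0,c_1>0$, depending only on $d$ and $\lambda$, with the following property. If $c_0e^{-c_1\gamma}e^{nr}\tau_\gamma(r)>1$ for some $r\ge2$, then $C$ is unbounded with positive probability.
\end{prop}

\begin{proof}
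We use the upper half-space model, with points $(z,h)\in\R^n\times(0,\infty)$ and $o=(0,1)$. Let $\hgt(K)$ be the supremum of $h$ over an obstacle $K$. Either $\infty$ is an ideal point of $K$, and then $K$ contains the vertical ray above each of its points. Or $K$ is the trace of a Euclidean ball of some radius $b$ with centre at height $\lambda b$, and then $\hgt(K)=(1+\lambda)b$.

For $y=(z,h)$ put
\[
Q(y)=\{(z',h'):|z'-z|\le3h,\ h'\le3h\},\qquad
\mathcal F(y)=\{K:K\cap Q(y)\ne\varnothing,\ \hgt(K)<h/3\}.
\]
Call $y$ \emph{clear} if every obstacle of $\eta$ that meets $Q(y)$ belongs to $\mathcal F(y)$. These definitions commute with horizontal translations and dilations, which are isometries.

An obstacle of height at least $1/3$ that meets $Q(o)$ also meets the compact set $\{|z|\le4,\ 1/6\le h\le3\}$. Indeed, from a point of the obstacle below height $1/6$ one can follow the vertical ray, or the Euclidean segment to the top of the ball, which has slope at least $1/2$. Hence
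\[
c_1:=\nu(\{K:o\notin K,\ \hgt(K)\ge1/3,\ K\cap Q(o)\ne\varnothing\})<\infty ,
\]
and $o$ is clear with probability $e^{-c_1\gamma}$.

For every $z\in21e^{-r}\mathbb Z^n$ with $|z|\le1$, let $x=(z,h)$ be the point with $\dist(o,x)=r$ and $h<1$. Since $h+(1+|z|^2)/h=2\cosh r$, we have $e^{-r}\le h\le3e^{-r}$. These points are the \emph{children} of $o$. There are at least $c_0e^{nr}$ of them, and they have the following properties.
\begin{itemize}
\item The ball $B(x,r)$ has Euclidean radius at most $3/2$, and $B(o,r)$ lies in $\{h\ge e^{-r}\}$. Thus $L(o,x)\subset Q(o)\cap\{h\ge e^{-r}\}$. Also $Q(x)\subset Q(o)$ and $\mathcal F(x)\subset\mathcal F(o)$.
\item An obstacle in $\mathcal F(x)$ has height less than $e^{-r}$ and Euclidean diameter less than $2e^{-r}$. It therefore misses the lenses of all children, as well as the sets $Q(x')$ of the other children $x'$.
\end{itemize}
The children of any other point are defined by translation and dilation.

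Call a child $x$ of a clear point $y$ \emph{good} if $x$ is clear and is connected to $y$ in $V\cap L(y,x)$. Given that $y$ is clear, the two properties show that the set of its good children is determined by the obstacles in $\mathcal F(y)\setminus\bigcup_x\mathcal F(x)$, and that the sets $\mathcal F(x)$ are disjoint. Conditionally on $o$ being clear, the successive generations of good children therefore form a Galton--Watson process.

To bound its offspring mean, let $y$ be clear and let $x$ be a child of $y$. No obstacle in $\mathcal F(y)$ contains $y$, so $x$ is connected to $y$ in $V\cap L(y,x)$ with probability at least $\tau_\gamma(r)$. With probability at least $e^{-c_1\gamma}$, no obstacle $K\notin\mathcal F(x)$ with $x\notin K$ meets $Q(x)$. Both events are decreasing. The first one almost surely rules out obstacles containing $x$, so together they imply that $x$ is good.

By the Harris--FKG inequality, the offspring mean is at least $c_0e^{nr}\tau_\gamma(r)e^{-c_1\gamma}>1$. So the process survives with positive probability, and on survival $\overline C$ is unbounded.
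\end{proof}

\begin{coro}\label{cor:lower}
If $\gamma<\gd(\lambda,d)$, then the hypothesis of Proposition \ref{prop:survival} holds, and $C$ is unbounded with positive probability.
\end{coro}

\begin{proof}
Otherwise $\tau_\gamma(r)=O(e^{-nr})$. Since $D_t\subset B(o,t)$, \eqref{eq:tau} then gives $\E\vol(D_t)=O(t)$. But $\varrho(a)>a$, so $\E\vol(D_t)$ grows exponentially by Proposition \ref{prop:front} and \eqref{eq:growth}.
\end{proof}

\subsection{The planar case, including criticality}

\begin{prop}\label{prop:extinction}
If $d=2$ and $\liminf_{r\to\infty}e^r\tau_\gamma(r)<\infty$, then $C$ is almost surely bounded.
\end{prop}

\begin{proof}
For $R\ge1$, let $\eta_R$ consist of the obstacles of $\eta$ that meet $B(o,R)$, and let $C_R\supset C$ be the zero cell of $\eta_R$. Cover the circle $\partial B(o,R+1)$ by $O(e^R)$ balls $B(y_i,1/4)$ centred on it. Call $i$ \emph{marked} if $C_R$ meets $B(y_i,1/4)$, and let $N_R$ be the number of marked indices.

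Let $x_i$ be the point of the segment $[o,y_i]$ at distance $R$ from $o$. With probability at least $e^{-2\gamma\sinh2}$, no obstacle of $\eta_R$ has a boundary that meets $B(x_i,2)$. If this happens and $i$ is marked, then $x_i\in C_R$. By Lemma \ref{lem:plane} there is then a ray of $\eta_R$ from $o$ to $x_i$. It lies in $L(o,x_i)\subset B(o,R)$, and so it avoids the other obstacles of $\eta$ too. The Harris--FKG inequality gives
\[
\PP(i\text{ is marked})\le e^{2\gamma\sinh2}\,\tau_\gamma(R).
\]
Hence there is a constant $M$ such that $\E N_R\le M$ along a sequence $R\to\infty$.

The obstacle $K_{s,u}$ contains $B(y_i,1/4)$ if $R<s<R+1/2$ and $u$ makes an angle less than $1/(4\sinh(R+1))$ with the direction of $y_i$. By \eqref{eq:nu}, the measure of these obstacles is bounded below uniformly in $R$, and none of them meets $B(o,R)$. By the Harris--FKG inequality again, there is $p>0$, independent of $R$, such that given $\eta_R$ all marked balls are covered with probability at least $p^{N_R}$. In that case $C$ does not meet $\partial B(o,R+1)$.

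Let $E_R$ be the event that $C$ meets $\partial B(o,R)$, which is determined by $\eta_R$. The probabilities $\PP(E_R)$ decrease to $\theta:=\PP(C\text{ is unbounded})$. For every $k\ge1$ and every $R$ in our sequence,
\[
\PP(E_R)-\PP(E_{R+1})\ge\E\big[\mathbf 1_{E_R}\,p^{N_R}\big]\ge p^k\,(\theta-M/k).
\]
The left-hand side tends to zero. So $\theta\le M/k$ for all $k$, and $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}(a)]
Put $\gamma_*=\pi\sqrt{1+\lambda^2}=\gd(\lambda,2)$. The case $\gamma<\gamma_*$ is Corollary \ref{cor:lower}.

If $\gamma>\gamma_*$, then $\int_0^\infty\tau_\gamma(r)\sinh r\,\dint r<\infty$ by \eqref{eq:tau} and Theorem \ref{thm:plane}(b). So $C$ is almost surely bounded by Proposition \ref{prop:extinction}.

Proposition \ref{prop:survival} now shows that $e^r\tau_\gamma(r)\le e^{c_1\gamma}/c_0$ for all $r\ge2$ and all $\gamma>\gamma_*$. By continuity in $\gamma$, this bound also holds at $\gamma_*$. Thus Proposition \ref{prop:extinction} applies at the threshold as well.
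\end{proof}

\subsection{Bounds in higher dimensions}

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
Corollary \ref{cor:lower} gives $\gd\le\gp$. To bound $\gd$ from below, let $q>1$ be the unique solution of
\begin{equation}\label{eq:q}
\frac{\lambda^2}{q^2-1}+\frac{n-1}{n}\cdot\frac{1-\lambda^2}{q^2}=1 .
\end{equation}
Take $a=nq$ and apply $A(a)$ to the positive vector with entries $X_j=q^j$ and $Y_j=n(q^2-1)q^j/\lambda$. The right-hand side of the first line of \eqref{eq:system} equals $nqX_j$. That of the second line equals
\[
\Big((n-1-j)q+\frac{j(1-\lambda^2)}{q}+\frac{\lambda^2nq}{q^2-1}\Big)Y_j .
\]
The bracket is smallest for $j=n-1$, where it equals $nq$ by \eqref{eq:q}. Hence $\varrho(a)\ge a$, which means that $\gd\ge q\,\gc$. Equation \eqref{eq:q} implies $1+\lambda^2\le q^2\le1+n\lambda^2$, and then $q^2=1+n\lambda^2+O(\lambda^4)$ as $\lambda\downarrow0$.

For the upper bound let $\lambda=\tanh\delta<1$. The obstacle $K_{s,u}$ is the $\delta$-neighbourhood of the totally geodesic half-space with parameters $(s+\delta,u)$, and
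\begin{equation}\label{eq:shift}
\cosh s+\lambda\sinh s=\sqrt{1-\lambda^2}\,\cosh(s+\delta).
\end{equation}
These half-spaces thus form the process with parameter $0$ and intensity $\gamma(1-\lambda^2)^{n/2}$, conditioned on the event that no hyperplane meets $B(o,\delta)$. This event has positive probability, and the zero cell of the half-spaces contains $C$. By \cite[Theorem 3.3]{GKT}, see also \cite[Theorem 1.1]{KMT}, that cell is almost surely bounded if its intensity exceeds $\gc$. This proves $\gp\le(1-\lambda^2)^{-n/2}\gc$.

Both $q$ and $(1-\lambda^2)^{-n/2}$ equal $1+n\lambda^2/2+O(\lambda^4)$, which gives the expansion.
\end{proof}

\subsection{Poisson cylinders}

\begin{proof}[Proof of Corollary \ref{cor:cyl}]
Condition on the event $o\notin U$, which has positive probability. Adding to each cylinder the half-plane behind it, as seen from $o$, produces an obstacle with $\lambda=\tanh r$. This does not change the vacant component of $o$. In the coordinates $(s,u)$, $s>0$, the lines have intensity $\pi\beta\cosh s\,\dint s\,\sigma(\dint u)$. By \eqref{eq:shift}, the obstacles form the process $\eta$ with $\gamma=\pi\beta\cosh r$. The condition $\gamma<\pi\sqrt{1+\lambda^2}$ is then equivalent to $\beta<\beta_c(r)$.

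Let $\beta\ge\beta_c(r)$. Applying Theorem \ref{thm:plane}(a) at the points of a countable dense set, we see that all components of $\HH^2\setminus U$ are bounded. Such a component has no holes, because cylinders are connected and unbounded. So its boundary is a connected subset of $U$. A segment between two points of $U$ leaves $U$ finitely often, and each excursion begins and ends on one such boundary. Hence $U$ is connected.

Let $\beta<\beta_c(r)$. By Corollary \ref{cor:lower}, the Galton--Watson process in the proof of Proposition \ref{prop:survival} is supercritical. With positive probability it has two infinite lines of descent. The sets $Q(y)$ of distinct siblings have disjoint closures, so these lines converge to distinct ideal points. We obtain a continuum in the closed disc that joins these two points and avoids the interiors of all cylinders.

Almost surely, the endpoints of the Poisson lines are dense in the ideal boundary, and cylinders that meet have overlapping interiors. If $U$ were connected, the union of the interiors would therefore contain a curve separating the two ideal points, which is impossible. So with positive probability $U$ is disconnected and its complement has an unbounded component. This event is invariant, and it has probability one because the line process is ergodic under isometries; see, for example, \cite{BGR}.
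\end{proof}

\begin{rema}
For $d=2$, the proof of Lemma \ref{lem:plane} together with Lemma \ref{lem:unique} shows that the length of a ray is the distance from $o$ inside the cell. Proposition \ref{prop:front} and \eqref{eq:laplace} thus give the mean area of every intrinsic ball. Below the threshold this mean grows at the exponential rate $z-\gamma/\pi$, where $z$ is the positive root of $z^3=z+\gamma\lambda^2/\pi$. At the threshold it grows linearly.
\end{rema}

\begin{rema}
For $d\ge3$, shortest paths in the cell can also run along the intersection of two hyperplanes, where their curvature is not bounded by $\lambda$. Lemma \ref{lem:plane} then fails, and we do not claim that $\gp$ equals $\gd$. The exact value of $\gp(\lambda,d)$ for $\lambda>0$ and $d\ge3$ remains open.
\end{rema}

\end{document}
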